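\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,8.6in},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmmain}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CK}{\mathcal K}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bF}{\mathbf F}
\newcommand{\at}{\mathfrak a}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Hardy spaces and magnetic wave operators]{On the wave operator for the twisted Laplacian and for bounded magnetic fields: sharp estimates on Hardy spaces}
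\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy spaces, wave operator, twisted Laplacian, magnetic Laplacian}

\begin{abstract}
Let $\CL$ be the twisted Laplacian on $\C^n$, let $0<p<\infty$ and $s=|1/p-1/2|$. We prove that for every $\delta\ge(2n-1)s$ and every real $t$ the norm of $\CL^{-\delta/2}e^{it\sqrt\CL}$ on the Hardy space $H^p_\CL$ is comparable to $(1+|t|)^{(4ns-\delta)_+}$. This strengthens the fixed time $H^p_\CL\to L^p$ theorem of Basak and Jotsaroop. More generally, for magnetic Laplacians on $\R^d$ with fields in the H\"older class of order $\gamma\ge0$, we show that the exact loss of derivatives is $ds-\min\{s,\gamma+3/2\}$, and we find the optimal growth in time. In particular, the Miyachi--Peral estimate holds for every bounded measurable magnetic field when $p\ge1/2$, and this range of $p$ is optimal.
\end{abstract}

\maketitle

\section{Introduction and Main results}

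The Hardy spaces $H^p(\R^d)$ of C. Fefferman and E.M. Stein \cite{FS} are the natural setting for endpoint estimates for oscillatory multipliers. Throughout,
\[
d\ge2,\qquad 0<p<\infty,\qquad s=|1/p-1/2|.
\]
The basic example is due to A. Miyachi \cite{Mi} and J.C. Peral \cite{Pe}: for $t\neq0$, the operator $(1-\Delta)^{-\delta/2}e^{it\sqrt{-\Delta}}$ is bounded on $H^p(\R^d)$ if and only if $\delta\ge(d-1)s$.

We study the same question in a magnetic field. For $A\in L^2_{\rm loc}(\R^d;\R^d)$, let $D$ be the closure of $\nabla-iA$ on $C_c^\infty(\R^d)$. The magnetic Laplacian and the magnetic field are
\[
L=D^*D,\qquad B=dA,\qquad B_{jl}=\partial_jA_l-\partial_lA_j .
\]
The principal example has $d=2n$ and $A(x,y)=\frac12(-y,x)$. Then $B$ is constant and $L$ is the twisted Laplacian
\[
\CL=-\sum_{j=1}^n\Big[\Big(\partial_{x_j}+\frac i2y_j\Big)^2+\Big(\partial_{y_j}-\frac i2x_j\Big)^2\Big].
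\]
For $p\le1$, the Hardy space $H^p_L$ is the completion of the set of $f\in L^2$ with
\[
\|f\|_{H^p_L}:=\Big\|\sup_{\tau>0}|e^{-\tau L}f|\Big\|_p<\infty .
\]
For $p>1$ we put $H^p_L=L^p$. The space $H^1_\CL$ goes back to G. Mauceri, M.A. Picardello and F. Ricci \cite{MPR}. For $p<1$, R. Basak and K. Jotsaroop \cite{BJ} characterised $H^p_\CL$ by twisted atoms. They work with tempered distributions, but their atomic decomposition shows that the $L^2$ functions in their space are dense, so the definitions agree.

The Cauchy problem for $\partial_t^2u+Lu=0$ is governed by the group $e^{it\sqrt L}$. The main estimate of \cite{BJ} says that, for each fixed $t$, the operator $\CL^{-\delta/2}e^{it\sqrt\CL}$ maps $H^p_\CL$ into $L^p$ when $p\le1$ and $\delta\ge(2n-1)s$. Our first theorem replaces the target by $H^p_\CL$ and determines the norm for all times.

\begin{thmmain}\label{T1}
Let $0<p<\infty$ and $\delta\ge(2n-1)s$. Then, for all $t\in\R$,
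\[
\big\|\CL^{-\delta/2}e^{it\sqrt\CL}\big\|_{H^p_\CL\to H^p_\CL}\simeq
\big\|\CL^{-\delta/2}e^{it\sqrt\CL}\big\|_{H^p_\CL\to L^p}\simeq(1+|t|)^{(4ns-\delta)_+},
\]
with constants depending only on $n,p,\delta$. If $0\le\delta<(2n-1)s$ and $t\ne0$, both norms are infinite.
\end{thmmain}

At the critical index the norm thus grows like $|t|^{(2n+1)s}$, which exceeds the Euclidean bound $|t|^{(2n-1)s}$. It stays bounded in time exactly when $\delta\ge4ns$.

Boundedness at the critical index does not depend on the special structure of $\CL$. For $\gamma\ge0$ and $k=\lfloor\gamma\rfloor$, put
\[
\|B\|_{\mathcal C^\gamma}=\sum_{j\le k}\|\nabla^jB\|_\infty+[\nabla^kB]_{\gamma-k},
\]
where $[\,\cdot\,]_{\gamma-k}$ is the H\"older seminorm, omitted if $\gamma$ is an integer. Thus $\mathcal C^0=L^\infty$. Define
\[
\beta=\min\{s,\gamma+\tfrac32\},\qquad \delta(p,\gamma)=ds-\beta .
\]

\begin{thmmain}\label{T2}
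Let $B\in\mathcal C^\gamma$ with $\gamma\ge0$, let $0<p<\infty$ and $\delta\ge\delta(p,\gamma)$. Then, for all $t\in\R$,
\[
\big\|(1+L)^{-\delta/2}e^{it\sqrt L}\big\|_{H^p_L\to H^p_L}\le C(1+|t|)^{ds+(ds-\delta)_+},
\]
where $C$ depends only on $d,p,\gamma,\delta$ and an upper bound for $\|B\|_{\mathcal C^\gamma}$.
\end{thmmain}

Neither the loss of derivatives nor the power of $t$ can be lowered.

\begin{thmmain}\label{T3}
Let $\delta\ge0$, $t\neq0$, and let $\CN$ be the norm of $(1+L)^{-\delta/2}e^{it\sqrt L}$ from $H^p_L$ to $L^p$.
\begin{enumerate}
\item[(i)] For every $B\in L^\infty$, we have $\CN=\infty$ if $\delta<(d-1)s$.
\item[(ii)] For every $\gamma\ge0$ and $t\ne0$ there is a field $B\in\mathcal C^\gamma$ such that $\CN=\infty$ for all $p$ and all $\delta<\delta(p,\gamma)$.
\item[(iii)] For every large $|t|$ there is a constant field with $|B_{jl}|\le1$ such that $\CN\ge c(d,p,\delta)|t|^{ds+(ds-\delta)_+}$.
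\end{enumerate}
\end{thmmain}

Theorems \ref{T2} and \ref{T3} give the following.

\begin{corollary}
Let $t\ne0$. The operator $(1+L)^{-(d-1)s/2}e^{it\sqrt L}$ is bounded on $H^p_L$ for all $B\in\mathcal C^\gamma$ if and only if $p\ge1/(\gamma+2)$. In particular it is bounded, with norm $O((1+|t|)^{(d+1)s})$, for every bounded measurable field and every $p\in[1/2,\infty)$.
\end{corollary}

\begin{remark}\rm
(i) For $\CL$ and $1<p<\infty$, E.K. Narayanan and S. Thangavelu \cite{NT} proved fixed time boundedness for $\delta>(2n-1)s$, and \cite{BJ} reached the endpoint. C.H. Lau \cite{Lau} has since developed molecules and boundedness criteria for singular integrals on $H^p_\CL$.

(ii) The theory of operators with Gaussian heat kernel bounds applies to every magnetic Laplacian, but it loses $ds$ derivatives; see \cite{BDD}.
\end{remark}

For smooth coefficients, the local fixed time theory is due to A. Seeger, C.D. Sogge and E.M. Stein \cite{SSS}. A. Hassell and J. Rozendaal \cite{HR} obtained the loss $(d-1)s$ on $L^p$, $1<p<\infty$, for $C^{1,1}$ metrics when $(d-1)s<1$, and for $C^r$ metrics, $r>2$, when $(d-1)s<r-1$. They also indicate how to include lower order terms. N. Liu, J. Rozendaal and L. Song \cite{LRS} extended this theory to Hardy spaces. Those papers allow rough principal parts, which we do not treat, and the regularity they require grows with the dimension. The condition $1/p\le\gamma+2$ does not. Scaling critical magnetic potentials are studied in \cite{WXZ}. We do not consider electric potentials or unbounded fields.

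The proof in \cite{BJ} uses the explicit Schr\"odinger kernel of $\CL$. Our upper bounds use energy estimates instead. In the transversal gauge centred at an atom, we commute the equation with the scaling field $t\partial_t+x\cdot\nabla$. This field is timelike inside the light cone, so it controls the solution there. The commutators contain only angular components, and the energy flux through light cones gains an extra half derivative on them. The tools are classical. Commuting vector fields are due to S. Klainerman \cite{Kl}, the weighted flux estimate is a form of S. Alinhac's ghost weight argument \cite{Al}, and smoothing of coefficients at a variable scale is used by H. Smith \cite{Sm}. The passage from estimates near the cone to Hardy spaces follows the pattern of \cite{Mi,SSS}. Our test functions for large times come from the subordination formula of D. M\"uller and A. Seeger \cite{MS}.

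Section \ref{S2} collects background material. Section \ref{S3} proves the main estimate inside the light cone. The upper bounds in Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and all lower bounds in Section \ref{S5}. Two technical lemmas are proved in Section \ref{S6}.

\medskip\noindent\textbf{Notations:} We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. Constants may depend on $d,p,\gamma,\delta$ and on the orders of the derivatives involved. The ball with centre $y$ and radius $r$ is $\BB(y,r)$, and $x_+=\max\{x,0\}$. The letter $N$ denotes an arbitrarily large integer.

\section{Preliminaries}\label{S2}

\subsection{The transversal gauge and a first order system}
The diamagnetic inequality $|e^{-\tau L}f|\le e^{\tau\Delta}|f|$ (see \cite{Si}) gives Gaussian heat kernel bounds with constants independent of $A$. If two potentials have the same field, the two operators are conjugate by multiplication by a unimodular function \cite{Le}. This changes no norm that we use. For bounded $B$ we may therefore choose any point as origin and take
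\begin{equation}\label{gauge}
A_l(x)=\sum_j\int_0^1\tau x_jB_{jl}(\tau x)\,d\tau .
\end{equation}
We call a locally bounded vector field $a$ \emph{transversal} if $x\cdot a(x)=0$. The potential \eqref{gauge} is transversal. Mollifying $B$ in \eqref{gauge} gives smooth potentials which are locally uniformly bounded and converge to $A$ in $L^1_{\rm loc}$.

Write $D\cdot\psi=-D^*\psi$. On $L^2(\R^d;\C\times\C^d)$ define
\[
\CD_A(\phi,\psi)=(D\cdot\psi,D\phi),\qquad \CM(a)(\phi,\psi)=(a\cdot\psi,a\phi).
\]
The operator $\CD=\CD_A$ is skew-adjoint, and the first component of $e^{t\CD}(f,0)$ is $\cos(t\sqrt L)f$. A solution $\bu=(\phi,\psi)=e^{t\CD}\mathbf f$ satisfies $\partial_t|\bu|^2=2\dv\Re(\bar\phi\psi)$. Let $\hat x=x/|x|$, and let $\psi^\perp$ be the part of $\psi$ orthogonal to $\hat x$. If $\chi\in C^1(\R)$ and $\chi,\chi'$ are bounded, it follows that
\begin{equation}\label{flux}
\Big[\int\chi(t-|x|)|\bu|^2dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\chi'(t-|x|)\big(|\phi+\hat x\cdot\psi|^2+|\psi^\perp|^2\big)dx\,dt .
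\end{equation}
This is proved first for $\mathbf f$ in the domain of $\CD$, and then by density. Taking $\chi$ increasing, we see that solutions propagate with speed at most one, and that
\begin{equation}\label{mono}
t\mapsto\|\bu(t)\|_{L^2(|x|<t-\rho)}\quad\text{is nondecreasing.}
\end{equation}
If $A'-A$ is locally bounded and $\mathbf f$ has compact support, Duhamel's formula reads
\begin{equation}\label{duh}
e^{t\CD_{A'}}\mathbf f=e^{t\CD_A}\mathbf f-i\int_0^te^{(t-\tau)\CD_{A'}}\CM(A'-A)e^{\tau\CD_A}\mathbf f\,d\tau .
\end{equation}

Fix an even function $0\le\varpi\in C_c^\infty(-\frac14,\frac14)$ with integral one. For even $m\ge0$ put
\begin{equation}\label{Phi}
\Phi_m(\xi)=\xi^m\int\varpi(\tau)\cos(\tau\xi)\,d\tau=(-1)^{m/2}\int\varpi^{(m)}(\tau)\cos(\tau\xi)\,d\tau .
\end{equation}
Then $\Phi_m>0$ on $(0,4]$, and $\Phi_m(\sqrt L/\lambda)$ enlarges supports by less than $1/\lambda$.

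\subsection{Hardy spaces and atomic decomposition}
For $p\le1$ fix an integer $M>ds/2$. An \emph{atom} for $\BB(y,r)$ is a function $\at=L^Mb$ such that, for $0\le j\le M$, $L^jb$ is supported in $\BB(y,r)$ and $\|(r^2L)^jb\|_2\le r^{2M-ds}$. We use three known consequences of the Gaussian bounds. Their constants do not depend on $A$.

\begin{enumerate}
\item[(H1)] Let $p\le1$. Atoms are uniformly bounded in $H^p_L$. Every $f\in L^2\cap H^p_L$ is a sum $\sum c_j\at_j$ of multiples of atoms, convergent in $L^2$, with $\sum|c_j|^p\lesssim\|f\|^p_{H^p_L}$. See \cite{SY}.
\item[(H2)] There is $N_0=N_0(d,p)$ such that
\[
\|F(\sqrt L)\|_{H^p_L\to H^p_L}\lesssim\max_{j\le N_0}\sup_{\xi>0}|\xi^jF^{(j)}(\xi)| .
\]
See \cite{DY} for $p\le1$ and \cite{DOS} for $p>1$.
\item[(H3)] For $1<p<2$, $L^p$ is the complex interpolation space $[L^2,H^1_L]_{2s}$. See \cite[Section 9]{HLMMY}.
\end{enumerate}
For $p\le1$ we also have $\|f\|_p\le\|f\|_{H^p_L}$, and $\|\sum f_j\|^p_{H^p_L}\le\sum\|f_j\|^p_{H^p_L}$ if the sum converges in $L^2$.

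\begin{lemma}\label{vol}
Let $p\le1$ and $m\ge2M$. If $g\in L^2$ vanishes outside $E$, then
\[
\|\Phi_m(\sqrt L/\lambda)g\|_{H^p_L}\lesssim|E+\BB(0,1/\lambda)|^s\|g\|_2 .
\]
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of diameter $1/(2\lambda)$. Since
\[
\Phi_m(\sqrt L/\lambda)(1_Qg)=L^M\big[\lambda^{-2M}\Phi_{m-2M}(\sqrt L/\lambda)(1_Qg)\big],
\]
this function is $C|Q|^s\|g\|_{L^2(Q)}$ times an atom. Sum the $p$-th powers over the cubes that meet $E$, and use H\"older's inequality with $1-p/2=sp$.
\end{proof}

\subsection{The twisted Laplacian}
The following facts can be found in \cite{Th}. The spectrum of $\CL$ is $\{2j+n:j\ge0\}$, and $e^{-|z|^2/4}$ is an eigenfunction. The kernel $F(\CL)\delta_0$ satisfies
\begin{equation}\label{planch}
\|F(\CL)\delta_0\|_2^2=(2\pi)^{-n}\sum_{j\ge0}\binom{j+n-1}{j}|F(2j+n)|^2,
\end{equation}
and Mehler's formula gives
\begin{equation}\label{mehler}
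e^{i\tau\CL}\delta_0(z)=c_n(\sin\tau)^{-n}e^{-\frac i4|z|^2\cot\tau},\qquad0<\tau<\pi .
\end{equation}

\section{Concentration of waves near the light cone}\label{S3}

The following estimate is the main step. Recall that $k=\lfloor\gamma\rfloor$.

\begin{proposition}\label{key}
Let $W\ge1$, and suppose that $\|\nabla^jB\|_\infty\le W^{j+1}$ for $0\le j\le k$. If $\gamma>k$, suppose also that $[\nabla^kB]_{\gamma-k}\le W^{\gamma+1}$. Let $f$ be supported in $\BB(y,r)$, let $\lambda r\ge1$ and $h=r+W/\lambda$, and let $m\ge k+4$ be even. Then, for $|t|\le1$ and $h\le\rho\le1$,
\[
\big\|\cos(t\sqrt L)\Phi_m(\sqrt L/\lambda)f\big\|_{L^2(|x-y|<|t|-\rho)}\lesssim\Big[\Big(\frac h\rho\Big)^{2+\gamma}+h^{1/2}\Big(\frac h\rho\Big)^{1+\gamma}\Big]\|f\|_2 .
\]
The constant depends only on $d,\gamma,m$.
\end{proposition}

\subsection{The scaling vector field}
In this subsection $A$ is any smooth transversal potential,
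\[
\lambda^{-1}\le r\le h\le\rho\le1,
\]
and $f$ is supported in $\BB(0,r)$ with $\|f\|_2=1$. For integers $m\ge0$ let
\[
\bu_m(t)=(\lambda^{-1}\partial_t)^me^{t\CD}\big(\Phi_0(\sqrt L/\lambda)f,0\big).
\]
These solutions are smooth by elliptic regularity. They are supported in $|x|\le|t|+2r$, and $\|\bu_m(t)\|_2\lesssim1$. For even $m$, the first component of $\bu_m$ is $\pm\cos(t\sqrt L)\Phi_m(\sqrt L/\lambda)f$. We only use times $0\le t\le5$, so in this section \emph{sup norms of potentials are taken over} $\BB(0,10)$. Put
\[
\eta=h/\rho,\qquad\mu=\lambda\rho,\qquad\kappa_j=\eta^{\min\{j,2+\gamma\}},\qquad S=t\partial_t+x\cdot\nabla,\qquad Z=\mu^{-1}S .
\]
Note that $\mu^{-1}\le\eta\le1$, $\lambda^{-1}\le\eta$ and $\kappa_j\kappa_l\le\kappa_{j+l}$.

Let $A^\theta(x)=e^\theta A(e^\theta x)$ and $a_l=\mu^{-l}\partial_\theta^lA^\theta|_{\theta=0}$. Each $a_l$ is transversal. The function $\bu_m(e^\theta t,e^\theta x)$ solves the system with potential $A^\theta$. Differentiating $j$ times at $\theta=0$ gives
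\begin{equation}\label{comm}
(\partial_t-\CD)Z^j\bu_m=-i\sum_{l=1}^j\binom jl\CM(a_l)Z^{j-l}\bu_m .
\end{equation}
We say that $A$ satisfies condition $(C_J)$ if
\[
\|a_l\|_\infty\lesssim\eta^{\min\{l,1+\gamma\}}\qquad\text{for }1\le l\le J .
\]
Condition $(C_1)$ says that $\|\partial_\theta A^\theta|_{\theta=0}\|_\infty\lesssim\lambda h$, so it does not depend on $\rho$. The first lemma concerns the initial data and is proved in the Appendix.

\begin{lemma}\label{data}
If $(C_J)$ holds, then $\|Z^j\bu_m(0)\|_2\lesssim\kappa_j$ for $0\le j\le J$ and $m\ge0$.
\end{lemma}

The second lemma exploits the fact that $S$ is timelike inside the cone. For $T\in\{1,3\}$ and $0\le\nu\le1/2$, let
\[
\Omega_\nu=\{(t,x):\ T-\nu\le t\le T+1+\nu,\ \ t^2-|x|^2\ge(1-\nu)\rho\}.
\]
The set $\Omega_0$ contains $\{T\le t\le T+1,\ |x|<t-\rho\}$. Hence \eqref{mono} gives
\begin{equation}\label{tail}
\|\bu_m(t)\|_{L^2(|x|<t-\rho)}\le\|\bu_m\|_{L^2(\Omega_0)},\qquad0\le t\le T .
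\end{equation}

\begin{lemma}\label{int}
Let $0\le\nu<\nu'\le1/2$. If $\bv$ is smooth and $\bF=(\partial_t-\CD)\bv$, then
\[
\rho\|\partial_t\bv\|_{L^2(\Omega_\nu)}\lesssim_{\nu,\nu'}\|S\bv\|_{L^2(\Omega_{\nu'})}+\|\bv\|_{L^2(\Omega_{\nu'})}+\|\bF\|_{L^2(\Omega_{\nu'})} .
\]
\end{lemma}

\begin{proof}
Write $\bv=(\phi,\psi)$ and $\bF=(F_0,F')$, and let $Y$ be the right hand side. Put $q=t^2-|x|^2$ and $\Box=\partial_t^2-\Delta$. Choose a cutoff $\zeta=\zeta_1(t)\zeta_2(q/\rho)$ which equals $1$ on $\Omega_\nu$ and is supported in $\Omega_{\nu'}$, with $\zeta_2=1$ on $[1,\infty)$. For any function $G$ we have
\[
\Box G(q)=4qG''(q)+2(d+1)G'(q).
\]
Therefore $|\nabla_{t,x}\zeta|+|\Box\zeta^2|\lesssim\rho^{-1}$.

Multiply the equation $\partial_t^2\phi-D\cdot D\phi=\partial_tF_0+D\cdot F'$ by $\zeta^2\bar\phi$, integrate, and take real parts. This gives
\begin{equation}\label{equi}
\iint\zeta^2\big(|D\phi|^2-|\partial_t\phi|^2\big)=-\frac12\iint|\phi|^2\,\Box\zeta^2-\Re\iint\Big(\overline{\partial_t(\zeta^2\phi)}F_0+\overline{D(\zeta^2\phi)}\cdot F'\Big).
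\end{equation}
Since $x\cdot A=0$, we have $S\phi=t\partial_t\phi+x\cdot D\phi$. By the Cauchy--Schwarz inequality, for $|x|<t$,
\[
t^2|\partial_t\phi|^2\le\big(|S\phi|+|x||D\phi|\big)^2\le t\Big(\frac{|S\phi|^2}{t-|x|}+|x||D\phi|^2\Big).
\]
On $\Omega_{\nu'}$ we have $t\simeq1$ and $t-|x|\gtrsim\rho$. So on this set
\[
|\partial_t\phi|\le2|S\phi|+|D\phi|,\qquad|D\phi|^2-|\partial_t\phi|^2\ge c\rho|D\phi|^2-C\rho^{-1}|S\phi|^2 .
\]
With $X=\|\zeta D\phi\|_{L^2_{t,x}}$, \eqref{equi} now yields $\rho X^2\lesssim\rho^{-1}Y^2+XY$. Hence $\rho X\lesssim Y$. The lemma follows from the bound for $|\partial_t\phi|$ and from $\partial_t\psi=D\phi+F'$.
\end{proof}

The third lemma gives a gain of $h^{1/2}$ for transversal perturbations.

\begin{lemma}\label{gain}
Assume $(C_1)$. Let $A'$ and $a$ be transversal, not necessarily smooth, and let $L'$ be the operator with potential $A'$. For $0\le t\le3$ and $m\ge1$,
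\begin{equation}\label{gain1}
\Big\|\int_0^te^{(t-\tau)\CD_{A'}}\CM(a)\bu_m(\tau)\,d\tau\Big\|_2\lesssim h^{1/2}\|a\|_\infty .
\end{equation}
For $|t|\le3$ and even $m\ge2$,
\begin{equation}\label{gain2}
\big\|\cos(t\sqrt{L'})\Phi_m(\sqrt{L'}/\lambda)f-\cos(t\sqrt L)\Phi_m(\sqrt L/\lambda)f\big\|_2\lesssim h^{1/2}\|A'-A\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{data} and \eqref{comm}, with $j=1$, give $\|S\bu_{m-1}(t)\|_2\lesssim\mu\eta=\lambda h$ for $0\le t\le5$. Apply Lemma \ref{int} with $T=3$ and $\bv=\bu_{m-1}$, so that $\bF=0$ and $\partial_t\bv=\lambda\bu_m$. By \eqref{tail},
\[
\|\bu_m(t)\|_{L^2(|x|<t-\rho)}\lesssim h/\rho,\qquad0\le t\le3 .
\]
This holds for every $\rho\in[h,1]$. Put $\omega=1+|t-|x||/h$. Since $\bu_m$ is supported in $|x|\le t+2h$, a dyadic summation gives
\begin{equation}\label{thin}
\sup_{0\le t\le3}\int\omega^{3/2}|\bu_m|^2dx\lesssim1 .
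\end{equation}

Write $\bu_m=(\phi,\psi)$, and let $\bz=(\phi_1,\psi_1)$ be any solution of $\partial_t\bz=\CD_{A'}\bz$ with $L^2$ norm one. Apply \eqref{flux} to $\bu_m$ with $\chi(y)=y$ for $|y|\le10$, and use \eqref{thin}. Apply it to $\bz$ with $\chi(y)=\int_0^y(1+|y'|/h)^{-3/2}dy'$, which is $O(h)$. We obtain
\[
\int_0^3\!\!\int|\psi^\perp|^2\lesssim h,\qquad\int_0^3\!\!\int\omega^{-3/2}|\psi_1^\perp|^2\lesssim h .
\]
Since $a$ is transversal,
\[
|\CM(a)\bu_m\cdot\bar\bz|\le|a|\big(|\psi^\perp||\phi_1|+|\phi||\psi_1^\perp|\big).
\]
The Cauchy--Schwarz inequality and \eqref{thin} give $\int_0^3|\langle\CM(a)\bu_m,\bz\rangle|\,d\tau\lesssim h^{1/2}\|a\|_\infty$. This is \eqref{gain1}, by duality.

For \eqref{gain2}, let $b=\Phi_m(\sqrt L/\lambda)f$ and $b'=\Phi_m(\sqrt{L'}/\lambda)f$. By \eqref{duh} and \eqref{Phi}, $\|b'-b\|_2\lesssim\lambda^{-1}\|A'-A\|_\infty$, which is acceptable. The remaining term $(\cos(t\sqrt{L'})-\cos(t\sqrt L))b$ is estimated by \eqref{duh} with $\mathbf f=(b,0)$ and by \eqref{gain1}.
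\end{proof}

\subsection{Proof of Proposition \ref{key}}
We may take $y=0$, $t\ge0$, $\|f\|_2=1$ and $A$ as in \eqref{gauge}. It is enough to treat smooth $B$. Indeed, mollification preserves the hypotheses, and \eqref{duh} and dominated convergence show that the corresponding solutions converge in $L^2$. The next lemma is proved in the Appendix.

\begin{lemma}\label{smooth}
Under these assumptions there is a smooth transversal potential $\widetilde A$, depending on $\rho$, which satisfies $(C_J)$ for every $J$ and $\|A-\widetilde A\|_\infty\lesssim\eta^{1+\gamma}$.
\end{lemma}

By \eqref{gain2}, replacing $A$ with $\widetilde A$ causes an error $O(h^{1/2}\eta^{1+\gamma})$ in $L^2$. We may therefore assume $(C_J)$ for every $J$. Put
\[
\epsilon_0=1,\qquad\epsilon_j=\kappa_j+h^{1/2}\eta^{1+\gamma}\quad(j\ge1).
\]
Comparing exponents, we find
\begin{equation}\label{eps}
\kappa_l\epsilon_j\le\epsilon_{j+l}\quad(j,l\ge0),\qquad\eta^{\min\{l,1+\gamma\}}\epsilon_j\le\epsilon_{j+l}\quad(j,l\ge1).
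\end{equation}

\medskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{glob}
\sup_{0\le t\le3}\|Z^j\bu_m(t)\|_2\lesssim\epsilon_j\qquad(j\ge0,\ m\ge1).
\end{equation}
This is clear for $j=0$. For $j\ge1$ we use induction and Duhamel's formula for \eqref{comm}. The data contribute $O(\kappa_j)$ by Lemma \ref{data}. A term with $l<j$ contributes $O(\eta^{\min\{l,1+\gamma\}}\epsilon_{j-l})$, which is $O(\epsilon_j)$ by \eqref{eps}. By \eqref{gain1}, the term with $l=j$ contributes $O(h^{1/2}\eta^{\min\{j,1+\gamma\}})=O(\epsilon_j)$.

\medskip\noindent\textbf{Step 2.} Take $T=1$ and write $\|\cdot\|_{(\ell)}$ for the norm of $L^2(\Omega_{2^{-\ell-1}})$. We claim that
\begin{equation}\label{loc}
\|Z^j\bu_m\|_{(\ell)}\lesssim\epsilon_{j+\ell}\qquad(j,\ell\ge0,\ m\ge\ell+1).
\end{equation}
For $\ell=0$ this follows from \eqref{glob}. Assume it for $\ell$, and let $m\ge\ell+1$. Apply Lemma \ref{int} to $\bv=Z^j\bu_m$ and divide by $\mu=\lambda\rho$. Since $\mu^{-1}\le\kappa_1$ and $\mu^{-1}\|a_l\|_\infty\lesssim\kappa_{l+1}$, \eqref{comm} and \eqref{eps} give
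\[
\lambda^{-1}\|\partial_tZ^j\bu_m\|_{(\ell+1)}\lesssim\|Z^{j+1}\bu_m\|_{(\ell)}+\sum_{l=0}^j\kappa_{l+1}\|Z^{j-l}\bu_m\|_{(\ell)}\lesssim\epsilon_{j+\ell+1}.
\]
From $S\partial_t=\partial_t(S-1)$ we get $Z^j\bu_{m+1}=\lambda^{-1}\partial_t(Z-\mu^{-1})^j\bu_m$. Hence
\[
\|Z^j\bu_{m+1}\|_{(\ell+1)}\lesssim\sum_{l=0}^j\mu^{-l}\epsilon_{j-l+\ell+1}\lesssim\epsilon_{j+\ell+1},
\]
which is \eqref{loc} for $\ell+1$.

Finally take $j=0$ and $\ell=k+3$. Then $\epsilon_\ell=\eta^{2+\gamma}+h^{1/2}\eta^{1+\gamma}$, and \eqref{tail} completes the proof of Proposition \ref{key}.\qed

\section{Sharp bounds for the wave operator on \texorpdfstring{$H^p_L$}{Hardy spaces}}\label{S4}

In this section constants may depend on $\|B\|_{\mathcal C^\gamma}$. For $p\le1$ we fix an even $m\ge\max\{2M,k+4\}$ and write $P_\lambda=\Phi_m(\sqrt L/\lambda)$.

\begin{lemma}\label{dyad}
Let $p\le1$, $T\ge1$, $|\tau|\le T$ and $\lambda r\ge1$. If $f$ is supported in $\BB(y,r)$, then
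\[
\|P_\lambda\cos(\tau\sqrt L)P_\lambda f\|_{H^p_L}\lesssim\Big(r^{ds}+T^{ds}\min\Big\{1,\frac rT+\frac T\lambda\Big\}^\beta\Big)\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$ and $v=\cos(\tau\sqrt L)P_\lambda f$. Put $W=(1+\|B\|_{\mathcal C^\gamma})T^2$ and $h=r/T+W/(T\lambda)$. The function $v$ is supported in $\BB(y,|\tau|+2r)$. If $h\ge1$, Lemma \ref{vol} gives the bound $(T+r)^{ds}$, which suffices.

Let $h<1$. The support of $v$ is covered by the sets
\[
E_h=\{||x-y|-|\tau||\le2hT\},\qquad E_\rho=\{\rho T<|\tau|-|x-y|\le2\rho T\},
\]
where $\rho=2h,4h,\dots$ and $\rho\le1$. For each such $\rho$, and for $\rho=h$, the $1/\lambda$-neighbourhood of $E_\rho$ has measure $O(\rho T^d)$.

Dilation by $T$ replaces $B,\lambda,r,\tau$ by $T^2B(T\cdot),T\lambda,r/T,\tau/T$. The new field satisfies the hypotheses of Proposition \ref{key} with our $W$. Using $\beta\le s$ and $\beta\le\gamma+3/2$, we get
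\[
\rho^s\|v\|_{L^2(E_\rho)}\lesssim\rho^\beta\Big[\Big(\frac h\rho\Big)^{2+\gamma}+\rho^{1/2}\Big(\frac h\rho\Big)^{3/2+\gamma}\Big]\le h^\beta\Big[\Big(\frac h\rho\Big)^{1/2}+\rho^{1/2}\Big].
\]
For $\rho=h$ this holds trivially. The $p$-th powers of the last bracket have a bounded sum over dyadic $\rho\in[h,1]$. Lemma \ref{vol} therefore gives $\|P_\lambda v\|_{H^p_L}\lesssim T^{ds}h^\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\textbf{Case 1: $p\le1$.} Let $T=2(1+|t|)$, and let $\lambda$ run over the numbers $2^j/T$, $j\ge1$. Take a smooth partition of unity $1=\chi_0(T\xi)+\sum_\lambda\chi(\xi/\lambda)$ on $[0,\infty)$, with $\chi_0$ supported in $[0,2]$ and $\chi$ in $[1/2,2]$. By (H2), the part of the multiplier cut off by $\chi_0(T\xi)$ is bounded on $H^p_L$ uniformly in $t$. Put
\[
F_\lambda(\xi)=(1+\xi^2)^{-\delta/2}e^{it\xi}\chi(\xi/\lambda).
\]
By (H1) it suffices to bound $\sum_\lambda\|F_\lambda(\sqrt L)\at\|_{H^p_L}^p$ for an atom $\at$, say for $\BB(y,r)$.

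The identity
\[
e^{it\xi}\sin(\xi/\lambda)=i\big[e^{-i\xi/\lambda}\cos(t\xi)-\cos((t+\lambda^{-1})\xi)\big]
\]
shows that $F_\lambda(\sqrt L)$ is a sum of two operators of the form
\[
(1+\lambda)^{-\delta}\sigma(\sqrt L/\lambda)P_\lambda\cos(\tau\sqrt L)P_\lambda^2 .
\]
Here $|\tau|\le T$ and $\sigma$ lies in a bounded subset of $C_c^\infty([1/2,2])$, so (H2) applies to $\sigma(\sqrt L/\lambda)$. The function $f=P_\lambda\at$ is supported in $\BB(y,r')$ with $r'=r+1/\lambda$. Writing $\at=L^Mb$ when $\lambda r\le1$, we see that
\begin{equation}\label{atom}
\|f\|_2\lesssim\min\{1,\lambda r\}^{2M}r^{-ds}.
\end{equation}
Also $r'/T+T/\lambda\le2(1+\lambda r)T/\lambda$. Lemma \ref{dyad} now gives
\begin{equation}\label{piece}
\|F_\lambda(\sqrt L)\at\|_{H^p_L}\lesssim(1+\lambda)^{-\delta}\Big[1+(T\lambda)^{ds}\min\{1,T/\lambda\}^\beta\,\Theta(\lambda r)\Big],
\end{equation}
where $\Theta(x)=\min\{1,x\}^{2M}x^{-ds}(1+x)^\beta$.

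Since $\beta<ds<2M$, we have $\sum_\lambda\Theta(\lambda r)^p\lesssim1$ uniformly in $r$. Since $\delta>0$, we have $\sum_\lambda(1+\lambda)^{-\delta p}\lesssim\log T$. The coefficient of $\Theta(\lambda r)$ in \eqref{piece} is $O(T^{ds+(ds-\delta)_+})$ for $\lambda\le T$. For $\lambda\ge T$ it is at most
\begin{equation}\label{high}
T^{ds+\beta}\lambda^{ds-\beta-\delta}\le T^{2ds-\delta},
\end{equation}
because $\delta\ge ds-\beta$. Summing the $p$-th powers proves the theorem for $p\le1$.

\medskip\noindent\textbf{Case 2: $p>1$.} Here $\beta=s$, and $p=2$ is trivial. For $1<p<2$ put $\delta_1=\delta/(2s)\ge(d-1)/2$, and consider the analytic family $(1+L)^{-\zeta\delta_1/2}e^{it\sqrt L}$. It is unitary on $L^2$ for $\Re\zeta=0$. For $\Re\zeta=1$, Case 1 and (H2) bound it on $H^1_L$ by
\[
C(1+|\zeta|)^{N_0}T^{d/2+(d/2-\delta_1)_+}.
\]
Interpolation by (H3), at $\zeta=2s$, gives the result. Duality gives $p>2$.\qed

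\subsection{Proof of the upper bound in Theorem \ref{T1}}
Let $L=\CL$ and $d=2n$. The field is constant, so we may choose $\gamma$ with $\beta=s$. Since $\CL\ge1$, (H2) allows us to replace $\CL^{-\delta/2}$ by $(1+\CL)^{-\delta/2}$, and only $\lambda\ge1/2$ occur above. The discreteness of the spectrum gives a further estimate, which does not involve the time.

\begin{lemma}\label{conf}
Let $p\le1$, $\lambda\ge1/2$ and $\lambda r\ge1$. If $|F|\le1$, $F$ is supported in $[\lambda/2,2\lambda]$ and $f$ is supported in $\BB(y,r)$, then
\[
\|P_\lambda F(\sqrt\CL)f\|_{H^p_\CL}\lesssim(r+\lambda)^{ds}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Choose $\chi_1\in C_c^\infty(-\frac12,\frac12)$ with $\chi_1(0)=1$, and put
\[
G(\xi)=\sum_jF(\sqrt{2j+n})\,\chi_1(\xi^2-2j-n).
\]
Then $G$ is even, $G(\sqrt\CL)=F(\sqrt\CL)$ and $\|G^{(N)}\|_\infty\lesssim\lambda^N$. Multiply $\widehat G$ by a smooth even cutoff which is supported in $[-R,R]$ and equals one on $[-R/2,R/2]$. This changes $G$ by $O((\lambda/R)^N)$ uniformly. By finite propagation speed,
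\[
\|F(\sqrt\CL)f\|_{L^2(|x-y|>r+R)}\lesssim(\lambda/R)^N\|f\|_2 .
\]
Now apply Lemma \ref{vol} on $\BB(y,2(r+\lambda))$ and on the dyadic annuli outside it.
\end{proof}

Let $p\le1$. For $\lambda\le T$ apply Lemma \ref{conf} to $f=P_\lambda\at$, with radius $r'$ and with $F$ a constant multiple of $\lambda^\delta F_\lambda/\Phi_m(\cdot/\lambda)^2$. By \eqref{atom},
\[
\|F_\lambda(\sqrt\CL)\at\|_{H^p_\CL}\lesssim\lambda^{-\delta}+\lambda^{2ds-\delta}\Theta(\lambda r)\lesssim\lambda^{-\delta}+T^{(2ds-\delta)_+}\Theta(\lambda r).
\]
For $\lambda\ge T$ the last bound follows from \eqref{piece} and \eqref{high}. Summing over $\lambda\ge1/2$ gives the bound $T^{(4ns-\delta)_+}$. The range $p>1$ follows as in Case 2, since $2s(d-\delta_1)_+=(2ds-\delta)_+$.\qed

\section{Sharpness of the estimates}\label{S5}

By duality we may assume $p\le2$. Complex conjugation exchanges $(A,t)$ and $(-A,-t)$, and for $\CL$ the reflection $z\mapsto\bar z$ exchanges $A$ and $-A$. So we may also assume $t>0$.

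Let $\sigma$ lie in a bounded subset of $C_c^\infty([1/4,4])$, and let $g$ be supported in a ball of radius $1/\lambda$. Then $\|\sigma(\sqrt L/\lambda)g\|_{H^p_L}\lesssim\lambda^{-ds}\|g\|_2$. For $p\le1$ this follows from Lemma \ref{vol} and (H2), on writing $\sigma=(\sigma/\Phi_m)\Phi_m$. For $p>1$ it follows from (H2) and H\"older's inequality. Hence
\begin{equation}\label{test}
\|e^{it\sqrt L}\sigma(\sqrt L/\lambda)g\|_p\lesssim\CN(1+\lambda)^\delta\lambda^{-ds}\|g\|_2 .
\end{equation}
The left hand side will be bounded below by the following lemma.

\begin{lemma}\label{spread}
Let $p\le2$. If $\|u-v\|_{L^2(E)}\le\frac14\|v\|_{L^2(E)}$, then
\[
\|u\|_{L^p(E)}\gtrsim\|v\|_{L^2(E)}^{1+2s}\|v\|_{L^\infty(E)}^{-2s}.
\]
\end{lemma}

\begin{proof}
The set where $|u-v|>|v|/2$ carries at most a quarter of $\int_E|v|^2$. On the rest of $E$ we have $|u|^p\ge2^{-p}|v|^2\|v\|_{L^\infty(E)}^{p-2}$. Integrate, and use $2/p=1+2s$.
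\end{proof}

For parts (i) and (ii) of Theorem \ref{T3}, a dilation reduces matters to disproving \eqref{test} for $t=1$ and $\lambda\to\infty$. Fix a radial $g\in C_c^\infty(\BB(0,1))$ with $\|g\|_2=1$ and $\hat g\ne0$ on the unit sphere. Put $g_\lambda=\lambda^{d/2}g(\lambda\cdot)$. For fixed $\sigma\in C_c^\infty(1/2,2)$, Fourier inversion gives, for $\xi\ge0$,
\begin{equation}\label{four}
e^{i\xi}\sigma(\xi/\lambda)=\int\CK(\tau)\cos(\tau\xi)\,d\tau,\qquad\CK(\tau)=\frac1\pi\int e^{i(1-\tau)\xi}\sigma(\xi/\lambda)\,d\xi .
\end{equation}
Here $|\CK(\tau)|\lesssim\lambda(1+\lambda|\tau-1|)^{-N}$.

\subsection{Proof of Theorem \ref{T3}(i)}
Take $A$ as in \eqref{gauge} and $\sigma(1)\ne0$. Let $u=e^{i\sqrt L}(\sigma\Phi_2)(\sqrt L/\lambda)g_\lambda$, and let $v$ be the same function formed with $-\Delta$. Use \eqref{gain2} with zero as the smooth potential and with $r=h=1/\lambda$. Together with \eqref{four}, it gives $\|u-v\|_2\lesssim\lambda^{-1/2}$. We have $\|v\|_2\simeq1$, and the free dispersive estimate gives $\|v\|_\infty\lesssim\lambda^{1/2}$. By Lemma \ref{spread}, $\|u\|_p\gtrsim\lambda^{-s}$. If $\CN<\infty$, then \eqref{test} forces $\delta\ge(d-1)s$.\qed

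\subsection{Proof of Theorem \ref{T3}(ii)}
We construct a field which scatters part of the wave into the interior of the cone. Let
\[
x_0=\tfrac35e_2,\qquad z_0=\tfrac25e_1+\tfrac3{10}e_2,\qquad\ell_x(z)=|z|+|x-z| .
\]
Then $\ell_{x_0}(z_0)=1$ and $\nabla\ell_{x_0}(z_0)=\frac85e_1$. The Hessian of $\ell_{x_0}$ at $z_0$ is positive definite, because $z_0$ and $x_0-z_0$ are not parallel. Consider the phases
\[
\varphi_\pm(z,\xi)=\xi(1-\ell_x(z))\pm\tfrac85z_1 .
\]
For $x=x_0$, the point $(z_0,1)$ is a critical point of $\varphi_+$. It is nondegenerate, since the Hessian is, up to sign, a positive definite matrix bordered by a nonzero vector. So there is a small neighbourhood $U$ of $(z_0,1)$ such that, for $x$ near $x_0$, the phase $\varphi_+$ has exactly one critical point in $U$, which is nondegenerate, and $\varphi_-$ has none.

Choose a real cutoff $\chi$ and a symbol $\sigma$ with $\chi(z_0)=\sigma(1)=1$, such that $\chi(z)\sigma(\xi)$ is supported in $U$. Set
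\[
a(z)=\chi(z)(z_2e_1-z_1e_2),\qquad A_\lambda(z)=\lambda^{-1-\gamma}a(z)\sin(\tfrac85\lambda z_1).
\]
Then $A_\lambda$ is transversal and $\|dA_\lambda\|_{\mathcal C^\gamma}\lesssim1$ for $\lambda\ge1$. Let $L_\lambda$ be the corresponding operator and $u=e^{i\sqrt{L_\lambda}}\sigma(\sqrt{L_\lambda}/\lambda)g_\lambda$.

Iterating \eqref{duh} gives
\[
\cos(\tau\sqrt{L_\lambda})g_\lambda=\cos(\tau\sqrt{-\Delta})g_\lambda+w(\tau)+O_{L^2}(\tau^2\lambda^{-2-2\gamma}),
\]
where $w$ is linear in $A_\lambda$ and $\|w(\tau)\|_2\lesssim|\tau|$. The free wave is radial, so it is annihilated by $A_\lambda\cdot\nabla$. Hence
\[
(\partial_\tau^2-\Delta)w=-i(\dv A_\lambda)\cos(\tau\sqrt{-\Delta})g_\lambda,\qquad w(0)=\partial_\tau w(0)=0 .
\]
Let $E$ be a small ball about $x_0$. As $|x_0|<1$, the free wave $e^{i\sqrt{-\Delta}}\sigma(\sqrt{-\Delta}/\lambda)g_\lambda$ is $O(\lambda^{-N})$ on $E$. So \eqref{four} gives
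\begin{equation}\label{born}
\|u-v\|_{L^2(E)}\lesssim\lambda^{-2-2\gamma},\qquad v=\int_0^\infty\CK(\tau)w(\tau)\,d\tau .
\end{equation}

For $\operatorname{Im}\xi<0$ and $R(\xi)=(-\Delta-\xi^2)^{-1}$, the equation for $w$ gives
\[
\int_0^\infty e^{-i\xi\tau}w(\tau)\,d\tau=\xi R(\xi)(\dv A_\lambda)R(\xi)g_\lambda .
\]
As $\xi$ tends to a positive number, the convolution kernel of $R(\xi)$ tends to the Hankel kernel
\[
R_\xi(z)=\xi^{(d-3)/2}|z|^{-(d-1)/2}e^{-i\xi|z|}c(\xi|z|),
\]
where $c$ is a symbol of order zero at infinity with a nonzero limit. Write $\hat g(\xi)$ for the value of $\hat g$ on the sphere of radius $\xi$. The mean value property for the Helmholtz equation gives $R_\xi*g_\lambda(z)=\lambda^{-d/2}\hat g(\xi/\lambda)R_\xi(z)$ for $|z|>1/\lambda$. Inserting the formula for $\CK$ and rescaling $\xi$, we find for $x\in E$
\[
v(x)=\frac{\lambda^{d/2-1}}\pi\iint e^{i\lambda\xi(1-\ell_x(z))}\,\xi^{d-2}\sigma(\xi)\hat g(\xi)\,\frac{c(\lambda\xi|z|)\,c(\lambda\xi|x-z|)}{(|z||x-z|)^{(d-1)/2}}\dv A_\lambda(z)\,dz\,d\xi .
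\]
Here
\[
\dv A_\lambda=\lambda^{-\gamma}\big[\tfrac85z_2\chi(z)\cos(\tfrac85\lambda z_1)+\lambda^{-1}(\dv a)\sin(\tfrac85\lambda z_1)\big].
\]
Thus $v$ is $\lambda^{d/2-1-\gamma}$ times a sum of two oscillatory integrals in $d+1$ variables, with phases $\lambda\varphi_\pm$ and amplitudes bounded in $C^\infty$. If $E$ is small and $\lambda$ is large, the amplitude for $\varphi_+$ is bounded away from zero at the critical point. Stationary phase gives
\[
|v(x)|\simeq\lambda^{d/2-1-\gamma-(d+1)/2}=\lambda^{-3/2-\gamma},\qquad x\in E .
\]
This dominates the error in \eqref{born}, so Lemma \ref{spread} gives $\|u\|_{L^p(E)}\gtrsim\lambda^{-3/2-\gamma}$.

Finally let $A=\sum_{j\ge1}A_{2^j}(\cdot-10je_1)$. Its field belongs to $\mathcal C^\gamma$. For $\lambda=2^j$ and $|\tau|\le2$, the wave with data $g_\lambda(\cdot-10je_1)$ meets only the $j$-th term of $A$. Larger $|\tau|$ contribute $O(\lambda^{-N})$ in $L^2$ by \eqref{four}. So \eqref{born} and the lower bound hold for $A$, after translation. If $\CN<\infty$, then \eqref{test} forces $\delta\ge ds-\gamma-3/2$. Together with (i), this proves (ii).\qed

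\subsection{Proof of Theorem \ref{T3}(iii) and of the lower bound in Theorem \ref{T1}}
Let $L_0=\CL$ if $d=2n$, and let $L_0=\CL-\partial_w^2$ on $\C^n\times\R$ if $d=2n+1$. In the even case we put $w=0$ below. Write $K_F=F(L_0)\delta_0$. The Gaussian bound gives
\begin{equation}\label{KF}
\|K_F\|_2\lesssim t^{d/2}\sup_{\nu\ge0}(1+\nu/t^2)^d|F(\nu)| .
\end{equation}
Fix $\alpha\in C_c^\infty(1/4,1)$ with $\alpha(1/2)=1$. For large $t$ define
\[
G(\nu)=\int\alpha(\tau)e^{i(t^2/(4\tau)+\tau\nu)}d\tau .
\]
For $\nu=t^2\xi^2$ the phase is $t^2(1/(4\tau)+\tau\xi^2)$. Its critical point is $\tau=1/(2\xi)$ and its critical value is $t^2\xi$. By stationary phase,
\begin{equation}\label{sub}
G(t^2\xi^2)=t^{-1}e^{it^2\xi}b_t(\xi),\qquad\xi\in[1/4,4],
\end{equation}
where $b_t$ is bounded in $C^\infty$ and $|b_t|\gtrsim1$ near $\xi=1$. For $\xi\ge0$ outside $[1/3,3]$, integration by parts gives $|G(t^2\xi^2)|\lesssim(t^2(1+\xi^2))^{-N}$.

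Let $v=K_G$, and let $E=\{|w|\le t/2\}$, so that $E=\C^n$ in the even case. By \eqref{mehler},
\[
v(z,w)=c\int\alpha(\tau)\tau^{n-d/2}(\sin\tau)^{-n}\exp\Big(\frac i4\Big(\frac{t^2-w^2}\tau-|z|^2\cot\tau\Big)\Big)d\tau .
\]
Take $y=\cot\tau$ as the variable of integration. We have $\frac d{dy}(1/\tau)=(\sin\tau/\tau)^2$, and the derivative of this expression does not vanish for $1/4\le\tau\le1$. So on $E$ the second derivative of the phase has size $t^2$, for every $z$. Van der Corput's lemma gives $\|v\|_{L^\infty(E)}\lesssim t^{-1}$.

For fixed $|w|\le t/2$, we have $v(\cdot,w)=\widetilde G(\CL)\delta_0$, where $\widetilde G$ is defined like $G$, with $t^2-w^2$ in place of $t^2$ and a constant multiple of $\alpha(\tau)\tau^{n-d/2}$ in place of $\alpha$. Then \eqref{planch} and \eqref{sub} give $\|v(\cdot,w)\|_{L^2(\C^n)}\gtrsim t^{n-1}$. In both cases $\|v\|_{L^2(E)}\gtrsim t^{d/2-1}$.

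Choose $\vartheta\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/3,3]$, and let $u=\vartheta(\sqrt{L_0}/t)v$. By \eqref{KF}, $\|u-v\|_2=O(t^{-N})$. Lemma \ref{spread} gives $\|u\|_p\gtrsim t^{d/2-1+ds}$. On the other hand, \eqref{sub} shows that
\[
tu=e^{it\sqrt{L_0}}\sigma_t(\sqrt{L_0}/t)g^t,\qquad\sigma_t=\vartheta b_t/\Phi_0,\qquad g^t=\Phi_0(\sqrt{L_0}/t)\delta_0 .
\]
The function $g^t$ is supported in $\BB(0,1/t)$, and $\|g^t\|_2\lesssim t^{d/2}$ by \eqref{KF}. Therefore
\begin{equation}\label{low}
\|e^{it\sqrt{L_0}}\sigma_t(\sqrt{L_0}/t)g^t\|_p\gtrsim t^{ds}\|g^t\|_2 .
\end{equation}
By \eqref{test} with $\lambda=t$, we have $\CN\gtrsim t^{2ds-\delta}$ for $L_0$. This proves (iii) when $\delta\le ds$.

When $\delta>ds$, let $L$ have $t^{-1}$ times the potential of $L_0$. Dilation by $\sqrt t$ conjugates $tL$ to $L_0$. It turns \eqref{low} at time $\sqrt t$ into
\[
\|e^{it\sqrt L}\sigma_{\sqrt t}(\sqrt L)g\|_p\gtrsim t^{ds}\|g\|_2
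\]
for some nonzero $g$ supported in $\BB(0,1)$. Now \eqref{test} with $\lambda=1$ gives $\CN\gtrsim t^{ds}$. This completes the proof of Theorem \ref{T3}.

For $\CL$ we have shown that $\CN\gtrsim|t|^{4ns-\delta}$ when $|t|$ is large. Testing on the eigenfunction $e^{-|z|^2/4}\in H^p_\CL$ gives $\CN\gtrsim1$ for all $t$. These are the lower bounds in Theorem \ref{T1}, and its last assertion follows from Theorem \ref{T3}(i).\qed

\section{Appendix}\label{S6}

We keep the notation of Section \ref{S3}.

\begin{proof}[Proof of Lemma \ref{data}]
For even $m$ let $b_m=\Phi_m(\sqrt L/\lambda)f$ and $g_m=\lambda^{-1}Db_m$. Then
\[
\bu_m(0)=\pm(b_m,0),\qquad\bu_{m+1}(0)=\pm(0,g_m),\qquad\lambda^{-1}D\cdot g_m=-b_{m+2}.
\]
At $t=0$ we have $Z=\mu^{-1}x\cdot\nabla=\mu^{-1}x\cdot D$. We prove by induction on $j\le J$ that, for all even $m$,
\[
\|Z^jb_m\|_2+\|Z^jg_m\|_2+\lambda^{-1}\|DZ^jb_m\|_2\lesssim\kappa_j .
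\]
For $j=0$ this follows from the spectral theorem. Let $j\ge1$. All these functions are supported in $|x|\le2r$, so
\[
\|Z^jb_m\|_2\le2r\mu^{-1}\|DZ^{j-1}b_m\|_2\lesssim\eta\kappa_{j-1}\le\kappa_j .
\]
For a smooth function $b$, differentiate the identity $(\nabla-iA^\theta)[b(e^\theta\cdot)]=e^\theta(Db)(e^\theta\cdot)$ at $\theta=0$. This gives
\[
DZ^jb=(Z+\mu^{-1})^jDb+i\sum_{l=1}^j\binom jla_lZ^{j-l}b,
\]
and there is a corresponding formula for the divergence. Hence
\[
\lambda^{-1}DZ^jb_m=Z^jg_m+E_1,\qquad\lambda^{-1}D\cdot Z^jg_m=-Z^jb_{m+2}+E_2 .
\]
Each term of $E_1$ and $E_2$ is a constant times $\mu^{-l}$ or $\lambda^{-1}a_l$, with $1\le l\le j$, multiplying $Z^{j-l}$ of one of $b_m,b_{m+2},g_m$. Both factors are $O(\kappa_l)$. By induction, $\|E_1\|_2+\|E_2\|_2\lesssim\kappa_j$. Integrating by parts,
\[
\|Z^jg_m\|_2^2=\langle Z^jb_m,Z^jb_{m+2}-E_2\rangle-\langle E_1,Z^jg_m\rangle\lesssim\kappa_j^2+\kappa_j\|Z^jg_m\|_2 .
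\]
Thus $\|Z^jg_m\|_2\lesssim\kappa_j$, and then $\lambda^{-1}\|DZ^jb_m\|_2\lesssim\kappa_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
By \eqref{gauge},
\[
\partial_\theta A_l^\theta(x)=e^{2\theta}\sum_jx_jB_{jl}(e^\theta x).
\]
So $A^\theta$ has one more derivative in $\theta$ than $B$ has in $x$. For $|x|\le10$ and $|\theta|\le1$, the hypotheses on $B$ give $|\partial_\theta^lA^\theta|\lesssim W^l$ for $1\le l\le k+1$, and
\begin{equation}\label{hold}
\big|\partial_\theta^{k+1}A^\theta-\partial_\theta^{k+1}A^\theta|_{\theta=0}\big|\lesssim W^{1+\gamma}|\theta|^{\gamma-k}.
\end{equation}
Choose a real $\varphi\in C_c^\infty(-1,1)$ with integral one and with vanishing moments of orders $1,\dots,k+1$. Note that $\mu\ge W\ge1$ and $W/\mu\le\eta$. Define
\[
\widetilde A=\int\varphi(\theta')A^{\theta'/\mu}\,d\theta',\qquad\text{so that}\qquad\widetilde A^\theta=\int\varphi(\theta')A^{\theta+\theta'/\mu}\,d\theta' .
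\]
This potential is smooth and transversal. Taylor's formula and \eqref{hold} give $\|A-\widetilde A\|_\infty\lesssim(W/\mu)^{1+\gamma}$.

Let $a_l$ be formed from $\widetilde A$. For $l\le k+1$ we get $\|a_l\|_\infty\lesssim(W/\mu)^l$ directly. For $l>k+1$, move $l-k-1$ derivatives onto $\varphi$. The function $\varphi^{(l-k-1)}$ has mean zero, so \eqref{hold} gives
\[
\|a_l\|_\infty\lesssim\mu^{-l}\mu^{l-k-1}W^{1+\gamma}\mu^{k-\gamma}=(W/\mu)^{1+\gamma}.
\]
Hence $(C_J)$ holds for every $J$.
\end{proof}

\begin{thebibliography}{HLMMY}

\bibitem[Al]{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

\bibitem[BJ]{BJ} R. Basak and K. Jotsaroop, \emph{On Hardy spaces associated with the twisted Laplacian and sharp estimates for the corresponding wave operator}, arXiv:2509.00327.

\bibitem[BDD]{BDD} T.A. Bui, P. D'Ancona and X.T. Duong, \emph{On sharp estimates for Schr\"odinger groups of fractional powers of nonnegative self-adjoint operators}, J. Differential Equations \textbf{381} (2024), 260--292.

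\bibitem[DOS]{DOS} X.T. Duong, E.M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

\bibitem[DY]{DY} X.T. Duong and L. Yan, \emph{Spectral multipliers for Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, J. Math. Soc. Japan \textbf{63} (2011), 295--319.

\bibitem[FS]{FS} C. Fefferman and E.M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem[HR]{HR} A. Hassell and J. Rozendaal, \emph{$L^p$ and $\mathcal H^p_{FIO}$ regularity for wave equations with rough coefficients}, arXiv:2010.13761.

\bibitem[HLMMY]{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan, \emph{Hardy spaces associated to non-negative self-adjoint operators satisfying Davies--Gaffney estimates}, Mem. Amer. Math. Soc. \textbf{214} (2011), no. 1007.

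\bibitem[Kl]{Kl} S. Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

\bibitem[La]{Lau} C.H. Lau, \emph{Approximate cancellation, singular integral operators, and duality on twisted Hardy spaces}, arXiv:2611.40831.

\bibitem[Le]{Le} H. Leinfelder, \emph{Gauge invariance of Schr\"odinger operators and related spectral properties}, J. Operator Theory \textbf{9} (1983), 163--170.

\bibitem[LRS]{LRS} N. Liu, J. Rozendaal and L. Song, \emph{$\mathcal H^1$ and $\mathrm{bmo}$ regularity for wave equations with rough coefficients}, arXiv:2502.02511.

\bibitem[MPR]{MPR} G. Mauceri, M.A. Picardello and F. Ricci, \emph{A Hardy space associated with twisted convolution}, Adv. Math. \textbf{39} (1981), 270--288.

\bibitem[Mi]{Mi} A. Miyachi, \emph{On some estimates for the wave equation in $L^p$ and $H^p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 331--354.

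\bibitem[MS]{MS} D. M\"uller and A. Seeger, \emph{Sharp $L^p$ bounds for the wave equation on groups of Heisenberg type}, Anal. PDE \textbf{8} (2015), 1051--1100.

\bibitem[NT]{NT} E.K. Narayanan and S. Thangavelu, \emph{Oscillating multipliers for some eigenfunction expansions}, J. Fourier Anal. Appl. \textbf{7} (2001), 373--394.

\bibitem[Pe]{Pe} J.C. Peral, \emph{$L^p$ estimates for the wave equation}, J. Funct. Anal. \textbf{36} (1980), 114--145.

\bibitem[SSS]{SSS} A. Seeger, C.D. Sogge and E.M. Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. \textbf{134} (1991), 231--251.

\bibitem[Si]{Si} B. Simon, \emph{Maximal and minimal Schr\"odinger forms}, J. Operator Theory \textbf{1} (1979), 37--47.

\bibitem[Sm]{Sm} H. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier \textbf{48} (1998), 797--835.

\bibitem[SY]{SY} L. Song and L. Yan, \emph{Maximal function characterizations for Hardy spaces associated with nonnegative self-adjoint operators on spaces of homogeneous type}, J. Evol. Equ. \textbf{18} (2018), 221--243.

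\bibitem[Th]{Th} S. Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Mathematical Notes 42, Princeton University Press, 1993.

\bibitem[WXZ]{WXZ} J. Wang, C. Xu and F. Zhang, \emph{$L^p$-estimates for the wave equation with critical magnetic field in higher dimensions}, arXiv:2504.06930.

\end{thebibliography}

\end{document}
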